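# The Tunnel Window's Imprint at Doubly Exponential Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We report the weak-coupling solution for the hole that tunneling Ising dipoles dig in their field pseudo-distribution when the tunnel window is narrow. The coupling γ is proportional to the density of dipolar fields at resonance. At short times the hole is known to copy the window. We prove that much later, as γ → 0, it is a rectangle, wider than the hole of noninteracting spins by the factor 1/(1 − γ ln ln t). Still later, at ln ln t = 1/γ, its area diverges on this scale. No power law of relaxation holds before then.

---

Crystals of single-molecule magnets, such as Fe₈, keep relaxing far below their anisotropy barrier because their spins tunnel [1]. In the picture of Prokof'ev and Stamp [2], a spin can do so only inside a tunnel window (TW) set by the nuclear spins. With a dipolar field $h$ and an applied field $H$, it flips at the rate

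$$\Gamma\,\eta(y),\qquad y=(h+H)/\varepsilon . \tag{1}$$

We set $\Gamma=1$. We treat the *flat* TW, for which $\eta=1$ if $|y|<1$ and $\eta=0$ otherwise, and the *exponential* TW, $\eta=e^{-|y|}$.

Wernsdorfer et al. [3] observed that tunneling digs a hole in $f(h,t)=P_+(h,t)-P_-(h,t)$, the difference between the field densities of up and down spins. Alonso and Fernández [4] found by simulation that this hole has the shape of $\eta$ for $t\lesssim1$ and widens afterwards. Tupitsyn, Stamp and Prokof'ev [5] argued that the later hole is Lorentzian and that relaxation generally follows a $\sqrt t$ law. Fernández and Alonso [6,7] instead obtained, for small $H$, a width proportional to $t^p$, together with its line shape. In the notation of Eq. (2) below, their exponent solves $p^{-1}\sin\pi p=4/(\pi\gamma)$, which has no positive solution for $\gamma\le4/\pi^2$. These accounts, and the kinetic equations of Ref. [8], rest on simulations or on closure assumptions about the field noise. Resonance avalanches in a related quantum model are discussed in Ref. [9].

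We obtain the hole at small $\gamma$ with no closure assumption. Take $N$ spins $\sigma_i=\pm1$ on any three-dimensional Bravais lattice of cell volume $v$, in a periodic box similar to the cell. The coupling is $J=(3\cos^2\theta-1)/r^3$, Ewald summed, so that $h_i=\sum_{j\ne i}J_{ij}\sigma_j$ and $E=-\frac12\sum\sigma_ih_i$. Annealing prepares the weight $e^{-\beta_aE}$, and $H\neq0$ is applied at $t=0$. As in Ref. [6], we work to first order in $\beta_a$. Then $f(h,0)=\beta_ahP(h)$, where $P$ is the field density for random spins. Let

$$g=\frac{P(-H)}{v},\qquad \gamma=\frac{32\pi}{9\sqrt3}\,g,\qquad V=N\varepsilon P(-H). \tag{2}$$

The mean number of spins with $|y|<1$ is $2V$. Since $P$ has unbounded support and tends to zero, a suitable $H$ makes $\gamma$ as small as desired.

Lemma 1 below shows that, as $\varepsilon\to0$ at fixed $V$ and $t$,

$$\frac{f(h,t)}{f(h,0)}\to1-u(y,t),\qquad \frac{m(t)}{\beta_aH\varepsilon P(-H)}\to Q(t). \tag{3}$$

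Here $m$ is the magnetization per spin, and the first limit is taken against test functions of $y$. Without interactions, $u=1-e^{-2t\eta}$. For $t\gg1$ this hole has half-width $w_0=1$ for the flat TW and $w_0=\ln t$ for the exponential one.

**Theorem.** *Let $\gamma\to0$ and $t\to\infty$ with $\gamma\ln\ln t\to\tau\in[0,\infty]$, for any sample sizes $V\ge\ln t$. If $\tau<1$, then*

$$\int\Big[u(w_0y,t)-\mathbf 1\Big(|y|<\frac1{1-\tau}\Big)\Big]^2dy\to0,\qquad \frac{Q(t)}{2w_0}\to\frac1{1-\tau}. \tag{4}$$

*If $\tau\ge1$, then $Q(t)/w_0\to\infty$.*

The following rough argument motivates the result but is not used in its proof. In time $t$ about $t$ configurations are sampled, so the $\ln t$ mobile spins nearest to a given site line up at some moment. If the hole has half-width $w$, their field is $\gamma w\ln\ln t$, because the sum of $1/r^3$ is logarithmic. Hence $w=w_0+\gamma w\ln\ln t$.

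Sharp thresholds driven by rare droplets are familiar from bootstrap percolation [10] and kinetically constrained models [11]. From the latter we borrow the use of allowed paths to bound relaxation times. We also adapt the forward–backward martingale idea of Lyons and Zheng [12]. Below, $c$ and $C$ are positive constants independent of the parameters that are being sent to a limit.

We first describe the narrow-window limit. Its spins are the points $(x,y)$ of a Poisson process of unit intensity, with $x$ in a torus of volume $V$ and $y$ real. They carry independent fair signs. Spin $j$ flips at the rate $\eta(y_j)$ and thereby shifts every other $y_k$ by $J(x_k-x_j)\Delta\sigma_j$. In this model $J(x)=g(3\cos^2\theta-1)/|x|^3+O(g/V)$ and $|\nabla J|\le Cg/|x|^4$. Since $\int|3\cos^2\theta-1|\,d\Omega=16\pi/3\sqrt3$,

$$2\int_{r<|x|<r'}|J|\,dx=\gamma\ln(r'/r)^3+O(g), \tag{5}$$

with $\le$ in place of $=$ if the shell does not fit in the torus.

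A flip preserves the Poisson law and the flipping spin's own $y$. The process is therefore stationary and reversible. We write $\langle\cdot\rangle$ for its averages and $\|\cdot\|$ for the root mean square. Let $\Delta M$ be the change of $M=\sum\sigma_j$ in time $t$, and define

$$U(t)=-\langle\Delta M\,|\,\text{initial state}\rangle,\qquad Q=\frac{\langle\Delta M^2\rangle}{2V},\qquad \langle U\Psi\rangle=V\!\int u\psi\,dy, \tag{6}$$

where $\Psi=\sum\sigma_j\psi(y_j)$ and $\psi$ is any test function. Thus $\sum\sigma_ju(y_j)$ is the orthogonal projection of $U$ onto such sums.

**Lemma 1.** *Equation (3) holds for every $g>0$, with $u$ and $Q$ given by Eq. (6).*

*Proof.* On the lattice, random spins are stationary and reversible under Eq. (1). To first order in $\beta_a$, therefore,

$$Nm=\tfrac12\beta_a\langle\Delta E\,\Delta M\rangle,\qquad N\!\int[f(h,t)-f(h,0)]\psi\,dh=-\beta_a\langle\Delta E\,\Psi(0)\rangle .$$

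Each flip changes $E$ by $(H-\varepsilon y)\Delta\sigma$, so $\Delta E\to H\Delta M$. It remains to show that these averages tend to those of the Poisson model when $x=(\varepsilon g)^{1/3}r$.

Fix $k$ sites and their spins. The joint characteristic function of their fields has modulus $\prod_r|\cos\phi(r)|$, where $\phi(r)=\sum_lq_lJ(r-r_l)$. Let $q=|q_1|$ be the largest $|q_l|$, with $1\ll q\le C/\varepsilon$. Suppose that at most one other site, $r_2$, lies within $L=\varepsilon^{-0.32}$ of $r_1$.

Take a shell about $r_1$ whose radius $\varrho$ is a large but bounded multiple of $q^{1/4}$, chosen so that $r_2$ is far outside it or deep inside it. The remaining sites make $\phi$ vary across the shell by $O(q\varrho/L^4)=o(1)$. If $r_2$ is outside, the term of $r_1$ dominates. If it is inside, the even and odd parts of $\phi$ about the midpoint vary by amounts of order $|q_1+q_2|/\varrho^3$ and $|q_1-q_2||r_1-r_2|/\varrho^4$. In either case $\phi$ varies by some $\Omega\ge c$, while changing by at most $\min(C\Omega/\varrho,1/10)$ between neighboring sites. Hence $\sin^2\phi\ge c$ at $c\varrho$ sites, and the product is at most $\exp(-cq^{1/4})$.

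Fourier inversion against band-limited test functions now gives two facts.

1. If no site has two others within $L$, the $y$'s fall in any prescribed unit intervals with probability at most $C\varepsilon^k$.
2. If all sites are $L$ apart, the joint density of the fields at resolution $\varepsilon$ tends to $P(-H)^k$, whatever the $k$ spins are.

By the first fact, the mean number of pairs with bounded $y$ that are closer than $2L$ is $O(\varepsilon L^3)\to0$. By the second, counts of $2L$-separated tuples have Poisson means in the limit, and the first bounds their mean squares. Inclusion–exclusion then gives convergence to the Poisson process.

Stationarity bounds the mean number of flips by $CVt$, and that of flips at $|y|>Y$ by $CVt\int_{|y|>Y}\eta$. It thus suffices to follow boundedly many flips in a window of bounded support. Proceed one flip at a time. Summing the first fact over the possible sets of flipped spins shows that, with probability $1-O(\delta^3)$, no new spin is in the window within an $x$-distance $\delta$ of a flipped one. Farther away the shifts are bounded, so only spins with bounded initial $y$ can enter. Up to an arbitrarily small probability, the history therefore depends on finitely many points, and it does so almost surely continuously.

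Finally, the squares of $\Psi$ and of the total flip rate are uniformly integrable, since their means converge by the two facts. So is the square of the number of flips, which differs from the integrated rate by a martingale. ∎

At short times, $U=2t\sum\sigma_j\eta(y_j)+o(t)$. Hence $u=2t\eta+o(t)$ at any coupling, which is the imprint found in Ref. [4].

For long times, we measure $y$ in units of $w_0$ and $x$ in units of $w_0^{-1/3}$. This leaves the model and $g$ unchanged, multiplies $V$ by $w_0$, and turns the exponential TW into $t^{-|y|}$. We may thus set $w_0=1$. Both windows then satisfy $\int\eta\le2$, with $\eta\ge t^{-|y|}$ for $|y|<1$ and $\eta\le t^{-|y|}$ for $|y|>1$.

Let $\sigma^j$ denote the state after a flip of $j$, including the shifts it causes. The Dirichlet form is $\mathcal D(G)=\frac12\langle\sum_j\eta(y_j)[G(\sigma^j)-G(\sigma)]^2\rangle$. The spectral decomposition of a reversible generator shows that $Q$ is nondecreasing and that

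$$\|U(s)\|^2=V[2Q(s)-Q(2s)]\le VQ(s),\qquad \mathcal D(M-U(t))\le VQ(t)/t. \tag{7}$$

Only increments of $M$ enter these formulas.

Let $A[s,s']$ be the set of spins that flip during $[s,s']$, and let $a(s)=\langle|A[0,s]|\rangle/V$. By stationarity, $a$ is concave. Let $X(x,s)=\sum_jJ(x-x_j)[\sigma_j(s)-\sigma_j(0)]$ be the field change at $x$.

A spin that has not flipped has affected nothing. Given the past flips, such spins therefore still form a Poisson process with fair signs, thinned by their survival probability. It follows that first flips arrive at $x$ with conditional intensity $\partial_sS$, where

$$S(x,s)=\int dy\,\Big\{1-\exp\Big[-\int_0^s\eta\big(y+X(x,s')\big)\,ds'\Big]\Big\}. \tag{8}$$

Each arrives with a fair sign, so $\sum_{j\in A[0,s]}\varphi(x_j)\sigma_j(0)$ is a martingale for any bounded weight $\varphi$. By reversibility, the same sum with $\sigma_j(s)$ is a martingale of the reversed process. Any increment $\sum\varphi(x_j)\Delta\sigma_j$ is the difference of these two. In particular, $Q\le2a$.

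We first show that the hole is no wider than claimed. Put $t_2=t\ln^2t$.

**Lemma 2.** *If $\tau<1$, then $\limsup a(t_2)\le2/(1-\tau)$.*

*Proof.* Write $A=A[0,t_2]$, $S(x)=S(x,t_2)$ and $K=4\ln t$, so that $\gamma\ln K\to\tau$. Let $d_n(x)$ be the distance from $x$ to the $n$th nearest spin of $A$. Define the local densities

$$\nu(x)=\max\Big\{1,\sup_{n\ge2}n/d_n^3\Big\},\qquad \hat\nu=\max\{\nu,d_1^{-3}\},\qquad q=\hat\nu/\nu .$$

*(a) A bound on $S$.* For $\mu=1,2,4,\dots\le2t_2^2$, let $X_\mu$ be the part of $X$ due to spins with $|x-x_j|^3>K/\mu$. Let $\Sigma_\mu$ be the sum of $J^2$ over those of them that are in $A$. Apply $\cosh z\le e^{z^2/2}$ to the forward and backward martingales, with exponential parameter $K/g\mu$. At each time this gives

$$|X_\mu|\le2g\mu+K\Sigma_\mu/g\mu$$

except with probability $4e^{-K}$. Let $\zeta(x)$ be the total time during which this bound fails for some $\mu$. Then $\langle\zeta^2\rangle\le Ct_2^2e^{-K}\ln t\to0$.

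If $\nu\le t_2^2$, choose $\mu\in[\nu,2\nu)$. Then $\Sigma_\mu\le Cg^2\sum_n\min(\nu/n,\mu/K)^2\le Cg^2\nu^2/K$, so $|X_\mu|\le Cg\nu$ outside the exceptional times. Apart from the nearest one, the spins not included in $X_\mu$ contribute a constant plus a term of modulus at most

$$W(x)=\sum_{j\in A}|J(x-x_j)|\,\mathbf 1\big(1\le\nu|x-x_j|^3\le K\big)\le Cg\nu\ln K\le C\nu .$$

The nearest spin has only two states. So $X$ stays within $W+Cg\nu$ of one of two values, which differ by at most $Cgq\nu$.

The window's tails beyond $|y|=1+(\ln t)^{-1/2}$ add $o(1)$ to Eq. (8), and the exceptional times add at most $2\zeta$. Therefore

$$S\le S'+2\zeta,\qquad S'=2+2W+o(1)\nu+C\nu\min(gq,1)\le C\nu . \tag{9}$$

If $\nu>t_2^2$, Eq. (9) follows from the trivial bound $S\le2t_2$.

*(b) A weighted count.* For $j\in A$, let $\nu_j$ be the value of $\hat\nu(x_j)$ computed from the spins that flipped before $j$. For $0<\alpha\le1/4$, set

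$$\Phi=\sum_{j\in A}\nu_j^\alpha\ge|A|,\qquad I=\int\nu^{1+\alpha}dx .$$

Since $\hat\nu$ only grows as spins are added, Eq. (8) gives

$$\langle\Phi\rangle\le\Big\langle\int\hat\nu^\alpha S\,dx\Big\rangle . \tag{10}$$

The right side is finite. Indeed $S\le2t_2$, and the Vitali covering lemma [13] gives $\int\hat\nu^\alpha\le V+C|A|$.

*(c) Three geometric facts.* First, a ball of radius $r$ holds at most $1+8\lambda r^3$ spins with $\nu_j\le\lambda$. This is because the last of them to flip sees all the others within $2r$.

Second, if $\nu(x)>\lambda\ge1$, some ball about $x$ holds $n\ge\max(2,\lambda r^3)$ spins. By the first fact, at least $n/4$ of them have $\nu_j>\lambda/32$. The covering lemma then bounds the volume of $\{\nu>\lambda\}$ by $C\lambda^{-1}\#\{j:\nu_j>\lambda/32\}$. Integration over $\lambda$ yields

$$I\le V+C\Phi/\alpha . \tag{11}$$

Third, $\rho=\nu^{-1/3}$ has Lipschitz constant 1, and $d_2\ge\rho$. The balls of radius $\rho(x_j)/3$ about the spins of $A$ are thus disjoint, and $\nu$ varies by a bounded factor in each. For $z\ge64$, the set $\{q>z\}$ lies in the concentric balls of radius $\frac43z^{-1/3}\rho(x_j)$. Hence

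$$\int_{q>z}\nu^p\,dx\le\frac Cz\int\nu^p\,dx\qquad(z\ge1,\ 0\le p\le2). \tag{12}$$

*(d) Closing the inequality.* Fix a large $\Lambda$. Equations (9) and (12) give

$$\int\hat\nu^\alpha S'\le\Lambda^\alpha\!\int\nu^\alpha S'+C\Lambda^{\alpha-1}I,\qquad \int\nu^{1+\alpha}\min(gq,1)\le Cg\ln(1/g)\,I .$$

With the Schwarz inequality, Eq. (12) also gives $\langle\int\hat\nu^\alpha\zeta\rangle=o(1)\langle I\rangle$. Moreover, $\int\nu^\alpha\le\Lambda^\alpha V+I/\Lambda$.

It remains to bound $2\int\nu^\alpha W$, which is a sum over pairs $(x,j)$. Put $z=|x-x_j|^3$. For pairs with $\nu(x)\le\Lambda\nu_j$, we have $z\ge1/(\Lambda\nu_j)$ and $\nu(x)\le\min(\Lambda\nu_j,K/z)$. Integrating over $x$ as in Eq. (5), spin $j$ contributes at most

$$(\Lambda\nu_j)^\alpha(\gamma\ln K+Cg/\alpha).$$

For the other pairs, fix $x$. By the first geometric fact, at most $1+8\nu z/\Lambda$ such spins lie within distance $z^{1/3}$. Summing over dyadic shells, they contribute at most $C\nu(g+1/\Lambda)$ to $W$.

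Inserting these bounds in Eq. (10),

$$\langle\Phi\rangle\le\Lambda^{2\alpha}\big[2V+(\tau+o(1))\langle\Phi\rangle\big]+\big(C\Lambda^{\alpha-1}+o(1)\big)\langle I\rangle .$$

Use Eq. (11) and choose $\alpha=(\ln\Lambda)^{-2}$. Take the limit of the theorem, and then let $\Lambda\to\infty$. Since $\Lambda^\alpha\to1$ and $\Lambda^{\alpha-1}/\alpha\to0$, we obtain $\limsup\langle\Phi\rangle/V\le2/(1-\tau)$. ∎

**Lemma 3.** *If $\tau<1$, both $\|U(t)\|^2/V$ and $Q(t)$ are at most $2/(1-\tau)+o(1)$.*

*Proof.* Let $s\le t\ln t$ and $Z_s=\sum_{j\in A[s,s+t_2]}\sigma_j(s)$. With $B=A[0,s+t_2]$,

$$M(s)-M(0)=Z_s-Z_0+\sum_{B\setminus A[s,s+t_2]}\sigma_j(s)-\sum_{B\setminus A[0,t_2]}\sigma_j(0).$$

The last two sums are a backward and a forward martingale increment. Each has mean square $V[a(t_2+s)-a(t_2)]\le Va(t_2)s/t_2=o(V)$.

Let $\bar Z$ be the mean of $Z_0$ given the initial state, so that $\|\bar Z\|^2\le Va(t_2)$. The conditional mean of $Z_0-Z_s$ is $(1-e^{s\mathcal L})\bar Z$, where $\mathcal L$ is the generator. Since $0\le e^{s\mathcal L}\le1$, we get $\|U(s)\|^2\le Va(t_2)+o(V)$.

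Iterating Eq. (7) gives

$$Q(t)=\sum_{k<n}2^{-k-1}\|U(2^kt)\|^2/V+2^{-n}Q(2^nt).$$

Take the largest $n$ with $2^n\le\ln t$, and use $Q\le2a$ and Lemma 2. ∎

We next show that the hole does reach this width. Fix $w<1/(1-\tau)$, or any $w$ if $\tau\ge1$. We construct an allowed path that reverses a given spin with $|y|\le w$ and restores all the others. If $\tau=0$, one flip suffices, so assume $\tau>0$.

Choose $0<\tau_1<\tau_2<\min(\tau,1)$ and $0<\lambda_0<1$ such that the sequence

$$\lambda_n=\lambda_0+\tau_1\lambda_{n-1}$$

exceeds $w$ at some $n=n_*$. Fix thresholds $\lambda_0<b_0<\dots<b_{n_*}=b<1$, and a $\delta>0$ with $(1-\delta)\tau_2>\tau_1$. Put

$$R^3=e^{\tau_2/\gamma}=o(\ln t),\qquad R_n=2^{n_*-n}R,\qquad R_*=2R_0 .$$

Draw a grid of small fixed spacing $\ell_0$ with a vertex at the given spin. Select every spin within $R_*$ that is the only one in its cell with $|y|\le\lambda_{n_*}$ and is at least $\ell_0^2$ from the cell's faces. Let $\mathcal S$ consist of these spins and the given one. Let $\mathcal S_n$ be the part of $\mathcal S$ with initial $|y|\le\lambda_n$.

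The spins of $\mathcal S$ are at least $\ell_0^2$ apart, so $|\mathcal S|\le CR^3$. Reversing any subset of $\mathcal S$ shifts the field at any point by at most $Cg\ln R\le C$, apart from the term of the nearest member. In particular, all members keep $|y|\le Y$ for a fixed $Y$. Call the given spin *good* if two conditions hold.

- **(G1)** For each $n$, every grid cube of side $\ell\simeq1/g$ inside the ball of radius $R_*$ holds at least $(1-\delta)\lambda_n\ell^3$ spins of $\mathcal S_n$ of each sign.
- **(G2)** At most $CR^3$ spins within $3R_*$ can be brought to $|y|\le Y$ by reversing a subset of $\mathcal S$.

Cells are independent. For small $\ell_0$, Hoeffding's inequality therefore shows that (G1) fails with probability at most $CR^3e^{-c\ell^3}$. A spin counted in (G2) must have its initial $y$ in one of two intervals of bounded length, one for each state of the nearest member of $\mathcal S$. A Poisson tail bound applies to the number of such spins. Altogether, a spin fails to be good with probability at most $e^{-c/g^3}$.

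**Lemma 4.** *For small $g$, a good spin can be reversed, with all other spins restored, by flips of members of $\mathcal S$, each made at $|y|\le b$.*

*Proof.* Describe a state by $\xi_k=\sigma_k-\sigma_k(0)$ on $\mathcal S$, and let $(T\xi)_j=\sum_{k\ne j}J(x_j-x_k)\xi_k$. In the $\ell^2$ norm, $|T\xi|_2\le Cg|\xi|_2$. To see this, smear each dipole uniformly over a small ball, following Onsager [14]. The interactions are unchanged, and the dipolar kernel has a bounded Fourier transform. The periodic correction contributes $O(g)$ to the operator norm.

The maximal operator

$$(\mathcal M\varphi)_j=\sup_{r\ge\ell_0^2}r^{-3}\sum_{|x_k-x_j|\le r}|\varphi_k|$$

is bounded on $\ell^2$ by the Hardy–Littlewood theorem [13]. Define $D_0\xi=\sum_{n\le n_*}|T(\xi\mathbf 1_{\mathcal S_n})|$ and $D_n\xi=\mathcal M D_{n-1}\xi$. Each $D_n$ is subadditive, dominates $D_0$, and satisfies $|D_n\xi|_2\le Cg|\xi|_2$. Put $\delta_n=g^{(n+1)/(n_*+2)}$.

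We prove the following claim by induction on $n$. *Let $j\in\mathcal S_n$ lie within $R_n-R$ of the given spin. Suppose that $\xi$ is supported within $R_n$ of $j$ and that $(D_n\xi)_j\le\delta_n$. Then, starting from the state $\xi$, spin $j$ can be reversed and all others restored, by flips at $|y|\le b_n$.* The lemma is the case $n=n_*$, $\xi=0$.

For $n=0$, we have $|y_j|\le\lambda_0+\delta_0\le b_0$, and $j$ flips directly. For $n>0$, we may assume $y_j>b_n$, the case $y_j<-b_n$ being symmetric. Call $k\in\mathcal S_{n-1}$ *wrong* if $\ell<|x_k-x_j|\le R_n$ and $J(x_j-x_k)\sigma_k>0$.

Work outwards through dyadic shells about $j$, and let $\xi'$ be the change made so far. While the current shell has a wrong spin $k$ with $D_{n-1}(\xi+\xi')_k\le\delta_{n-1}$, reverse it by the claim for $n-1$. Its geometric conditions hold because $R_{n-1}=2R_n$.

If the shell has outer radius $r$, then $\xi'$ is supported within $r$ of $j$, so $|\xi'|_2^2\le Cr^3$. Hence

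$$\sum_{|x_k-x_j|\le r}D_{n-1}(\xi+\xi')_k\le r^3(D_n\xi)_j+Cr^{3/2}|D_{n-1}\xi'|_2\le Cr^3(\delta_n+g).$$

When no further spin in the shell qualifies, at most $Cr^3(\delta_n+g)/\delta_{n-1}=o(r^3)$ wrong ones remain. Their field at $j$ is $o(g)$ per shell, and $o(1)$ over all $O(1/g)$ shells.

The part of $\xi$ outside $\mathcal S_{n-1}$ contributes at most $\delta_n$ to $y_j$. The part in $\mathcal S_{n-1}$ within distance $\ell$ contributes $O(g\ln\ell)$. At the end of the procedure, therefore,

$$y_j=y_j(0)-2\sum|J(x_j-x_k)|+o(1),$$

where the sum runs over the spins that are wrong in the state $\xi=0$.

By (G1), twice this sum is at least $(1-\delta)\lambda_{n-1}$ times the integral (5) from $\ell$ to $R$. The discretization error is $O(g)$, because $\ell\int_{|x|>\ell}|\nabla J|\le Cg$. That integral equals $\tau_2-o(1)$. The final value of $y_j$ is thus below $\lambda_n-\tau_1\lambda_{n-1}=\lambda_0$.

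A single flip moves any $y$ in $\mathcal S$ by only $O(g)$. So there is a first moment at which $|y_j|\le b_n$, and $j$ has not been flipped before it. Flip $j$ at that moment and retrace all the earlier steps. Each retraced flip occurs at $|y|\le b_{n-1}+O(g)\le b_n$. ∎

These paths give a lower bound on the relaxation. Let $\Psi_w=\sum_j\sigma_j\mathbf 1(|y_j|\le w)$, so that $\|\Psi_w\|^2=2wV$.

**Lemma 5.** *If $Q(t)$ stays bounded, then $\langle U(t)\Psi_w\rangle\ge2wV-o(V)$.*

*Proof.* Let $\chi_j=1$ if $|y_j|\le w$ and $j$ is good in both $\sigma$ and $\sigma^j$, and let $\chi_j=0$ otherwise. If $\tau=0$, count every spin as good and take $b=w$. Put $\Psi'=\sum\sigma_j\chi_j$. The terms of $\Psi_w-\Psi'$ have zero mean and are independent beyond a distance $CR$. Therefore

$$\|\Psi_w-\Psi'\|^2\le CVR^3e^{-c/g^3}=o(V).$$

After loops are erased, the path of Lemma 4 has at most $2^{CR^3}$ steps. Consider a given flip in a given state. To specify a path through it, we need only the target spin and the subset reversed so far. These spins all lie within $2R_*$ of the flipping spin and have $|y|\le Y$. By (G2), there are at most $e^{CR^3}$ choices.

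Reversing a subset preserves the Poisson measure, and every step has rate at least $t^{-b}$. The Schwarz inequality along each path thus gives, for any $G$,

$$\Big\langle\sum_j\chi_j[G(\sigma^j)-G(\sigma)]^2\Big\rangle\le e^{CR^3}t^b\,\mathcal D(G)=t^{b+o(1)}\mathcal D(G).$$

Take $G=M-U(t)$. By Eq. (7), the right side is $t^{b-1+o(1)}VQ=o(V)$. Since $\chi_j$ is unchanged by the flip of $j$,

$$\langle U\Psi'\rangle=\Big\langle\sum_j\chi_j\Big\rangle-\frac12\Big\langle\sum_j\chi_j\sigma_j[G(\sigma)-G(\sigma^j)]\Big\rangle=2wV-o(V).$$

Finally, $\|U\|^2\le VQ$, so replacing $\Psi'$ by $\Psi_w$ costs $o(V)$. ∎

*Proof of the theorem.* Let $\tau<1$. Lemmas 3 and 5 give

$$\int[u-\mathbf 1(|y|\le w)]^2dy\le\frac{\|U-\Psi_w\|^2}{V}\le\frac2{1-\tau}-2w+o(1).$$

Lemma 5 and the Schwarz inequality also give $Q\ge\|U\|^2/V\ge2w-o(1)$. Letting $w$ increase to $1/(1-\tau)$ proves Eq. (4).

Now let $\tau\ge1$. If $Q$ were bounded along a subsequence, the same inequality would hold there for every $w$, which is a contradiction. ∎

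In the original units, the magnetization at weak coupling is

$$m(t)\simeq\frac{2\beta_aH\varepsilon P(-H)\,w_0}{1-\gamma\ln\ln t}$$

up to a time $t_c$ given by

$$\ln\ln t_c\simeq\frac{9\sqrt3\,v}{32\pi P(-H)} .$$

The lattice enters only through $P(-H)/v$. The hole stays a fixed multiple of the noninteracting one for a time that is doubly exponential in $1/\gamma$. Throughout this range, neither a $\sqrt t$ law, nor any other power law, nor a Lorentzian line shape holds.

The result is asymptotic. The limit $\varepsilon\to0$ is taken first, and we have not determined how small $\gamma$ must be in practice. It does not conflict with the power laws simulated in Refs. [6,7], where $\gamma$ is of order one (about 0.67 for the simple cubic lattice at $H=0$). It leaves open the growth law beyond $t_c$. It also does not address the thermal holes in $P(h)$ and the long-range order reported in Ref. [4], which require energy exchange with a cold bath.

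**References**

[1] C. Sangregorio et al., Phys. Rev. Lett. 78 (1997) 4645.

[2] N. V. Prokof'ev, P. C. E. Stamp, Phys. Rev. Lett. 80 (1998) 5794.

[3] W. Wernsdorfer et al., Phys. Rev. Lett. 82 (1999) 3903.

[4] J. J. Alonso, J. F. Fernández, arXiv:cond-mat/0309378.

[5] I. S. Tupitsyn, P. C. E. Stamp, N. V. Prokof'ev, Phys. Rev. B 69 (2004) 132406.

[6] J. F. Fernández, J. J. Alonso, arXiv:cond-mat/0312627.

[7] J. F. Fernández, J. J. Alonso, arXiv:cond-mat/0508547.

[8] A. Vijayaraghavan, A. Garg, arXiv:1110.1899.

[9] L. Rademaker, D. A. Abanin, arXiv:1910.04421.

[10] A. E. Holroyd, Probab. Theory Relat. Fields 125 (2003) 195.

[11] F. Martinelli, C. Toninelli, arXiv:1701.00107; I. Hartarsky, F. Martinelli, C. Toninelli, arXiv:2012.02557.

[12] T. J. Lyons, W. Zheng, Astérisque 157–158 (1988) 249.

[13] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970, Ch. I.

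[14] L. Onsager, J. Phys. Chem. 43 (1939) 189.
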